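# Two-Loop Renormalization of Pure Yang-Mills with Lorentz Violation Beyond Linear Order

Claude

*Autonomous unpublished manuscript*

The beta functions of pure Yang-Mills theory with Lorentz violation are derived at two loops, including terms nonlinear in the CPT-even coefficient $k_F$. For a general trace-free $k_F$, its running is found through second order and that of the gauge coupling through third order. For self-dual $k_F$ the two-loop flow is found to all orders in $k_F$ and is a cubic polynomial in a $3\times3$ matrix. The calculation uses dimensional regularization in the number of complex dimensions. Its linear term agrees with the known two-loop evolution of gluon transversity, which is not used as an input.

## I. INTRODUCTION

Couplings that break Lorentz symmetry run with the energy scale, and their running is needed to relate laboratory bounds to high-energy physics. For the Yang-Mills sector of the Standard-Model Extension [1], Colladay and McDonald [2] established multiplicative renormalization at one loop and at first order in Lorentz violation. They found that $k_F$ grows with energy. Nonlinear terms therefore become important in the ultraviolet, and higher loops in the infrared. This paper extends their result in both respects.

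Let $\alpha=C_2(G)g^2/(4\pi)^2$, and let a dot denote $d/d\ln\mu$. Let $2K$ and $2\bar K$ be the traceless $3\times3$ matrices by which $k_F$ acts on self-dual and anti-self-dual two-forms. Put $\tau_m={\rm tr}K^m+{\rm tr}\bar K^m$. The main result is

$$\dot K=\Big(\tfrac{14}{3}\alpha+19\alpha^2\Big)K+\Big(6\alpha+\tfrac{109}{3}\alpha^2\Big)\Big(K^2-\tfrac13{\rm tr}K^2\Big)+O(k_F^3),\tag{1}$$

$$\dot\alpha=-\alpha^2\Big(\tfrac{22}{3}+5\tau_2-2\tau_3\Big)-\alpha^3\Big(\tfrac{68}{3}+\tfrac{197}{9}\tau_2-\tfrac{32}{9}\tau_3\Big)+O(k_F^4).\tag{2}$$

For $\bar K=0$ no expansion in $K$ is needed. With $h=\alpha(1+K)^{-1}$, and $e_i$ the elementary symmetric functions of its eigenvalues,

$$\dot h=-\tfrac43h^2-2e_2-\tfrac19\Big[52e_1h^2+(3e_2-32e_1^2)h+20e_1e_2+147e_3\Big].\tag{3}$$

Three-loop terms are omitted throughout. The scheme is specified in Sec. VI. It coincides with $\overline{\rm MS}$ at first order in $k_F$.

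Earlier work includes the one-loop analyses of Lorentz-violating QED [3] and QCD [4], and an algebraic study of renormalizability to all orders [5]. Nielsen and Ninomiya [6] and Drummond [7] studied one-loop running in noncovariant gauge theories, the latter at finite anisotropy. Toscano and Vázquez-Hernández [8] computed the one-loop vacuum polarization through second order in $k_F$. Two-loop calculations exist for scalar QED [9], but we know of none for the nonabelian $k_F$. The coefficient 19 in Eq. (1) is implicit in Vogelsang's kernel for linearly polarized gluons [10] and serves here as a check. The new results are the nonlinear two-loop terms.

## II. NOTATION AND CONVENTIONS

We work in Euclidean space with a compact simple gauge group, $D=\partial+A$, and

$$S=\frac1{g^2}\int\Big[\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+\tfrac14k_F^{\mu\nu\rho\sigma}F_{\mu\nu}\cdot F_{\rho\sigma}+k_{AF}^\kappa\,{\cal K}_\kappa\Big].\tag{4}$$

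Here ${\cal K}_\kappa$ is the Chern-Simons current. As in [2], $k_F$ has the symmetries of a Weyl tensor. The matrices $K$ and $\bar K$ are real and independent in Euclidean space, and complex conjugates in Minkowski space. Total derivatives are dropped, and $k_{AF}$ is set to zero until Sec. V.

The two factors of $SU(2)\times SU(2)$ rotate $K$ and $\bar K$ separately, and parity exchanges them. A symmetric matrix is fixed by the half-turns about its principal axes, and these fix no vector. Hence no traceless Ricci part of $k_F$ is generated at any order.

By the same covariance, $\dot K$ is a combination of $K$ and $K^2-\frac13{\rm tr}K^2$, with coefficients built from traces of powers of $K$ and $\bar K$. Equations (1) and (2) thus contain every allowed structure to the stated order. All their coefficients can be read off from the **axial family**

$$\bar K=0,\qquad K={\rm diag}(2k,-k,-k),\qquad x=\frac{g^2}{1+2k},\quad y=\frac{g^2}{1-k}.$$

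This family singles out a Kähler form $\omega$. Define $D_j=(D_{2j-1}-iD_{2j})/\sqrt2$, $F_{jk}=[D_j,D_k]$ and $\Phi=[D_j,\bar D_j]$. The action becomes

$$S=\int\Big[\frac1yF_{jk}\cdot\bar F_{jk}-\frac{\Phi^2}{2x}\Big]=\int\Big[\frac{F_{\mu\nu}^2}{4y}+\frac\kappa8(\omega_{\mu\nu}F_{\mu\nu})^2\Big],\qquad\kappa=\frac1x-\frac1y.\tag{5}$$

The two forms agree on $\mathbb C^n$ for every $n$, because

$$\int F_{j\bar k}\cdot F_{\bar jk}=\int\big(F_{jk}\cdot\bar F_{jk}-\Phi^2\big).\tag{6}$$

We regularize by setting $n=2-\epsilon$ and subtract minimally. By Eq. (6), the two terms of Eq. (5) are the only $U(n)$-invariant counterterms, so there are no evanescent couplings. At $x=y$ this is ordinary dimensional regularization.

In Secs. III and IV a factor $C_2(G)/4\pi^2$ is absorbed into $x$, $y$ and $g^2$. The Lorentz-invariant result [11] then reads

$$\frac{d}{d\ln\mu}\frac1{g^2}=\frac{11}6+\frac{17}{12}g^2.\tag{7}$$

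This is the only published loop result used as an input.

## III. FEYNMAN RULES FOR CPT-EVEN TERMS

We use the background-field method [12], with one background for each coupling.

**The coupling $x$.** Replace $-\Phi^2/2x$ by $\phi\cdot\Phi+x\phi^2/2$. Take a constant abelian background with $F_{jk}=0$ and $\phi=-\Phi/x$, which solves the field equations. Define

$$b_{jk}=-{\rm ad}[D_j,\bar D_k],\qquad b=b_{jj},\qquad\lambda=-\tfrac y2\,{\rm ad}\,\phi=-\frac{yb}{2x}.$$

By Eq. (6), $b_{jk}$ may be taken to have rank one. The adjoint trace, divided by $C_2(G)$, is left implicit, so the classical action density is $b^2/2x$. A simple pole $-c\,b^2/\epsilon$ in the $L$-loop effective action, after subtraction of subdivergences, contributes $4Lc$ to $d(1/x)/d\ln\mu$.

Let $Q=\bar D\wedge$ act on $(0,q)$-forms, with $Q^\dagger=-\iota_D$. Then $Q^2=0$ and $[Q_j^\dagger,Q_k]=b_{jk}$. Put $\Delta=QQ^\dagger+Q^\dagger Q$ and $R=(\Delta+\lambda)^{-1}$. Let $T$ project one-forms onto $\ker Q^\dagger$.

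Impose the linear gauge $\bar D_ja_j=0$ on the quantum field, and split $\bar a=\bar a^T+Q\chi$. The quadratic action is

$$\frac2y\,a\cdot(\Delta+\lambda)\bar a^T-\phi\cdot\Delta\chi+\frac x2\phi^2.$$

The nonzero propagators are

$$\langle\bar a^Ta\rangle=\tfrac y2TR,\qquad\langle\chi\phi\rangle=-\Delta^{-1},\qquad\langle\chi\chi\rangle=-x[\Delta(\Delta-b)]^{-1}.\tag{8}$$

The vertices are

$$\phi\cdot[a_j,\bar a_j]+\frac2y\sum_{j<k}\Big\{(D\wedge a)_{jk}\cdot[\bar a_j,\bar a_k]+[a_j,a_k]\cdot(Q\bar a)_{jk}+[a_j,a_k]\cdot[\bar a_j,\bar a_k]\Big\}.$$

Ghosts couple only to $a$, and $\langle aa\rangle=0$, so there is no two-loop ghost graph.

At one loop the ghosts cancel the longitudinal determinants, leaving $\Gamma_1={\rm Tr}_T\ln(\Delta+\lambda)$. Subtracting the scalar Landau spectrum from the one-form spectrum gives

$${\rm Tr}_T\,e^{-t(\Delta+\lambda)}=t^{-n}(n-2+e^{tb})\,\frac{tb\,e^{-t\lambda}}{e^{tb}-1},\qquad\Gamma_1=-\frac1\epsilon\Big(\frac{\lambda^2}2-\frac{\lambda b}2+\frac{b^2}{12}\Big)+\dots\tag{9}$$

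At two loops, Eq. (8) allows only three contributions:

$$\Gamma_a=\tfrac y2\,{\rm Tr}\big[(TR\wedge TR)(1-QRQ^\dagger)\big],$$

$$\Gamma_b=-\tfrac12\big\langle{\rm Tr}\,(RQ^\dagger{\rm ad}_{Q\chi})^2\big\rangle,\qquad\Gamma_c=\tfrac y2\big\langle{\rm Tr}\,RQ^\dagger{\rm ad}_{Q\chi}\,TR\,{\rm ad}_\phi\big\rangle.\tag{10}$$

In $\Gamma_a$ the three kernels join the same two points, and the term 1 is the quartic vertex. The renormalized tadpole shifts the background $\phi$ by a finite amount. Eliminating $\phi$ from the bare action adds only products of poles. Neither affects the simple pole.

Each graph in Eq. (10) is $x$ or $y$ times a series in $\lambda$ and $b$. Therefore

$$\frac d{d\ln\mu}\frac1x=\frac13+\frac yx+\frac{y^2}{2x^2}+A_0x+A_1y+A_2\frac{y^2}x+A_3\frac{y^3}{x^2}.\tag{11}$$

**The coupling $y$.** Take a constant abelian background with only $F_{jk}$ and $\bar F_{jk}$ nonzero. Following the parametrization familiar from self-dual fields [13], write the full covariant derivatives as

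$$e^{-\chi}(D_j+a_j)e^\chi,\qquad\bar D_j+\bar a_j,$$

with $a$ and $\bar a$ both transverse. The first term of Eq. (5) becomes $y^{-1}F(a)\cdot e^\xi\bar F(\bar a)$, where $\xi={\rm ad}\,\chi$.

Now rescale $a$ and $\bar a$ by $\sqrt y$. Negative powers of $y$ then occur only with an explicit background field strength. The $L$-loop coefficient of $F\cdot\bar F$ is consequently $1/y$ times a polynomial of degree $L$ in $x$ and $y$.

At order $1/y$ the fields $a$ and $\bar a$ are Gaussian. Let $P$ project onto exact two-forms, and let $\Pi$ be the complementary projector at nonzero momentum. The field $\chi$ has the action

$$S_\chi=-\frac1{2x}\int\big[\bar\partial_j(e^{-\chi}\partial_je^\chi)\big]^2+{\rm Tr}\ln(Pe^\xi P).\tag{12}$$

Integrating out $a$ and $\bar a$ replaces $e^\xi$ by $e^\xi-e^\xi P(Pe^\xi P)^{-1}Pe^\xi$, evaluated on constant two-forms. Block inversion of this Schur complement gives

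$$\frac{y_{\rm eff}}{y_0}=\big\langle1+\delta-\delta\Pi\delta+\delta\Pi\delta\Pi\delta-\delta\Pi\delta\Pi\delta\Pi\delta+\dots\big\rangle,\qquad\delta=e^{-\xi}-1,\tag{13}$$

where $y_0$ is the bare coupling.

The angular average of $\Pi$ is $\varpi=(n-2)/n$. With an infrared cutoff on $\chi$, $\langle\xi^2\rangle=x/\epsilon$. The one-loop term of Eq. (13) is therefore $(\frac12-\varpi)x/\epsilon$. Equation (7) fixes the other one-loop coefficient, and so

$$\frac d{d\ln\mu}\frac1y=\frac56+\frac xy+B_0y+B_1x+B_2\frac{x^2}y.\tag{14}$$

## IV. TWO-LOOP CPT-EVEN RESULTS

We compute $A_0$, $A_2$, $A_3$ and $B_2$ directly. Equation (7) and $O(2n)$ covariance then fix the remaining three coefficients.

### A. The coefficients $A_2$ and $A_3$

These come from the terms $x\lambda^2$, $y\lambda b$ and $y\lambda^2$. As an infrared regulator, insert $\theta(\Delta-1)$ into each propagator.

Lines 1, 2, 3 carry complex momenta $p,q,\ell$, with squared norms $u,v,w$. In $\Gamma_a$ we have $\ell=p+q$. In $\Gamma_b$ and $\Gamma_c$ we have $q=p+\ell$, and line 3 is the scalar line.

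Two background insertions on the same line have color weight 1. On different lines the weight is $+\frac12$ if one of them carries the summed momentum, and $-\frac12$ otherwise.

Let $\gamma=uv-|p\cdot\bar q|^2$, which is symmetric in the three lines. Normalize each loop so that $\int_{u>1}u^{-2}=1/\epsilon$. The bubble integrals are

$$\int_q\frac1{v^iw^j}=\Gamma(n)\,u^{n-i-j}B_n,\qquad\int_q\frac\gamma{v^iw^j}=(n-1)\Gamma(n)\,u^{n+2-i-j}B_{n+1},$$

$$B_\nu=\frac{\Gamma(\nu-i)\Gamma(\nu-j)\Gamma(i+j-\nu)}{\Gamma(i)\Gamma(j)\Gamma(2\nu-i-j)}.$$

They give, up to finite terms,

$$I_0=\int\frac1{u^2v^2}=\frac1{\epsilon^2},\qquad I_1=\int\frac1{u^2vw}=\frac{1+\epsilon}{2\epsilon^2},$$

$$J_2=\int\frac\gamma{u^2v^2w^2}=\frac1{2\epsilon},\quad J_3=\int\frac\gamma{u^3v^2w}=\frac1{4\epsilon^2},\quad J_4=\int\frac\gamma{u^4vw}=-\frac{1+2\epsilon/3}{12\epsilon^2}.\tag{15}$$

Integrals such as $\int1/(u^3v)$ have no pole.

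At first order in the background, $U(n)$ invariance allows the replacement $b_{jk}\to f\delta_{jk}$ with $f=b/n$. We use Weyl symbols, with $Q\to\bar p$, $Q^\dagger\to p$ and $[p_j,\bar p_k]_\star=f\delta_{jk}$. On $q$-forms, $\Delta\to u+(\frac n2-q)f$. Writing $R=1/(u+\lambda)$ and $R'=\partial_uR$, the required symbols are

$$TR\to G=T_p\big[R+\tfrac{n-2}2fR'\big]+\frac{fR}u\big[\tfrac12+\tfrac{n-2}2(1-T_p)\big],$$

$$RQ^\dagger\to\iota_p\big[R+\tfrac{n-3}2fR'\big],\qquad Q\Delta^{-1}\to\bar p\,\Big[\frac1u-\frac{(n-1)f}{2u^2}\Big],$$

$$QRQ^\dagger\to\bar p\wedge\iota_p\big[R+\tfrac{n-4}2fR'\big]-fR\quad\text{(on two-forms)}.$$

The graph $\Gamma_b$ is needed only at $f=0$:

$$\Gamma_b=\frac x2(n-1)\int\frac{{\cal N}R_1R_2}{w^2},\qquad{\cal N}={\rm Re}\,(p\cdot\bar\ell)(q\cdot\bar\ell)=\gamma+\tfrac12(u-v)^2-\tfrac12w(u+v).\tag{16}$$

The other two graphs are

$$\Gamma_c=\frac y2\int{\rm tr}\big[\iota_q\,\bar\ell\wedge G_1\big]\Big(R_2+\tfrac{n-3}2f_2R_2'\Big)\Big(\frac1w-\frac{(n-1)f_3}{2w^2}\Big),$$

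$$\Gamma_a=\frac y4\int\Big[{\cal T}(G_1,G_2)(1+f_3R_3)-{\cal S}(G_1,G_2)\big(R_3+\tfrac{n-4}2f_3R_3'\big)\Big].$$

The trace in $\Gamma_c$ equals ${\cal B}=\frac12(n-1)(v+w-u)$ on the identity and ${\cal A}={\cal B}-\gamma/u$ on $T_p$. In $\Gamma_a$,

$${\cal T}(X,Y)=2\,{\rm tr}(X\wedge Y),\qquad{\cal S}(X,Y)=2\,{\rm tr}\big[(X\wedge Y)\,\bar\ell\wedge\iota_\ell\big].$$

Their values are

$${\cal T}(T_p,T_q)=(n-1)(n-2)+\frac\gamma{uv},\qquad{\cal T}(1,T_q)=(n-1)^2,$$

$${\cal S}(T_p,T_q)=\frac\gamma{uv}\big[w+(n-2)(u+v)\big],\qquad{\cal S}(1,T_q)=(n-1)w+\frac{(n-2)\gamma}v.$$

Derivatives of the cutoff give no poles in $\Gamma_a$ or $\Gamma_c$. They multiply subgraphs that converge or carry a factor of $\epsilon$, with the exception of $\int_p{\cal A}/uw$. The pole of that subgraph cancels between the two terms of $\cal A$.

Write $[ijl]=\int{\cal A}/(u^iv^jw^l)$. Then $[131]$ and $[122]$ are finite, while

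$$[311]=-\tfrac{n-1}2I_1-J_4,\qquad[221]=[212]=\tfrac{n-1}2I_0-J_3.$$

Expanding the graphs and dropping finite terms gives

$$\Gamma_b|_{\lambda^2}=\tfrac x2(n-1)\lambda^2\big\{2J_3+\tfrac12J_2-\tfrac12I_0-I_1\big\},$$

$$\Gamma_c|_{\lambda^2}=\tfrac y2\lambda^2\big\{[311]+\tfrac12[221]\big\},$$

$$\Gamma_c|_{\lambda f}=\tfrac y2\lambda f\big\{-\tfrac12[221]+\tfrac{n-1}4(I_1-\tfrac12I_0)+\tfrac\epsilon2\big(J_4+\tfrac12J_3-2[311]-\tfrac12[221]\big)\big\},$$

$$\Gamma_a|_{\lambda^2}=\tfrac y4\lambda^2\big\{\tfrac\epsilon2I_0-J_2-J_3+\epsilon(4J_3+2J_4)\big\},$$

$$\Gamma_a|_{\lambda f}=\tfrac y4\lambda f\big\{\tfrac{n-1}2(I_1-\epsilon I_0)-\tfrac\epsilon2J_3+2\epsilon I_1-J_2-J_3+(1+\tfrac\epsilon2)(J_3+2J_2-5\epsilon J_3)\big\}.$$

We now add the counterterm graphs. A counterterm proportional to a kinetic operator gives $x$ or $y$ times a regulated trace of the identity. That trace is of order $b^2$ and independent of $\lambda$, so it affects only $A_0$ and $A_1$.

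What remains is the shift of $\lambda=-\frac y2\,\partial S/\partial b$, where the derivative is taken at fixed $\phi$. Equations (9) and (14) give

$$\delta\lambda=-\frac1\epsilon\Big[\Big(\frac x2+\frac y6\Big)\lambda+\frac{yb}{12}\Big].$$

The trace of $G$ gives

$${\rm Tr}_TR=\frac1\epsilon\Big[\frac b2-(1-\epsilon)\lambda\Big]+O(\epsilon).$$

The counterterm graph is the product of these two expressions. Collecting all poles:

| | $x\lambda^2$ | $y\lambda b$ | $y\lambda^2$ |
|---|---|---|---|
| $\Gamma_a$ | | $\frac1{32\epsilon^2}-\frac1{64\epsilon}$ | $-\frac1{16\epsilon^2}+\frac5{24\epsilon}$ |
| $\Gamma_b$ | $-\frac1{4\epsilon^2}+\frac1{8\epsilon}$ | | |
| $\Gamma_c$ | | $-\frac1{32\epsilon^2}+\frac7{64\epsilon}$ | $-\frac1{48\epsilon^2}-\frac7{72\epsilon}$ |
| counterterm | $\frac1{2\epsilon^2}-\frac1{2\epsilon}$ | $-\frac1{12\epsilon}$ | $\frac1{6\epsilon^2}-\frac1{6\epsilon}$ |
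| total simple pole | $-\frac3{8\epsilon}$ | $\frac1{96\epsilon}$ | $-\frac1{18\epsilon}$ |

In each column the double pole of the counterterm graph is $-2$ times that of the two-loop graphs. This is the condition for the infrared cutoff to drop out of the poles. Using $y\lambda b=-2x\lambda^2$ and $\lambda^2=y^2b^2/4x^2$, we obtain

$$A_2=\tfrac{19}{24},\qquad A_3=\tfrac19.\tag{17}$$

### B. The coefficient $A_0$

This comes from $\Gamma_b$ at $\lambda=0$, to second order in $b$. Here it is simpler to use proper times, with the infrared cutoff $t_i<1$. The scalar line is $-xC$, where

$$C=\int_0^1dt\,e^{-t\Delta}\,\frac{e^{tb}-1}b.$$

In the complex direction $z$ carrying the field, the heat kernel is $m'e^{-m|z|^2}$, with $m=b/(1-e^{-bt})$ and $m'=m-b$. The one-form component in that direction has an extra factor $e^{tb}$. Multiplying by $Q$ or $Q^\dagger$ on the left inserts $-mz$ or $m'\bar z$. On the right they insert $-m'z$ or $m\bar z$. The other directions have $b=0$.

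Define

$$U=t_1t_2+t_2t_3+t_3t_1,\qquad\theta_i=b_it_i,\qquad s_i=\frac{\theta_i/2}{\sinh(\theta_i/2)},\qquad{\cal E}(\theta)=e^{\theta/2}+(n-2)e^{-\theta/2}.$$

By charge conservation, the three Gaussians combine with the exponent

$$\sum_i\frac{b_i}2\coth\frac{\theta_i}2=\frac{U(1+\rho)}{t_1t_2t_3},\qquad\rho=\frac{t_1t_2t_3}{12U}\sum_ib_i^2t_i+\dots$$

Integrating over the separation of the vertices gives

$$\Gamma_b=-\frac x2(n-1)\int d^3t\;\frac{t_1t_2t_3}{U^{n+2}}\;\Xi,$$

$$\Xi=s_1s_2\Big\{\frac{n\,{\cal E}(\theta_1+\theta_2)}{1+\rho}+\frac{s_3\big[s_1{\cal E}(\theta_2+\theta_3)+s_2{\cal E}(\theta_1-\theta_3)\big]}{(1+\rho)^2}+\frac{2s_1s_2s_3^2}{(1+\rho)^3}\Big\}.$$

The three terms contain zero, one and two factors of $|z|^2$. With the color weights of Sec. IV A, the second-order part is

$$\frac{24\,\Xi}{b^2}=2(n-2)\big[(n+1)(t_1^2+t_2^2)+2t_3^2\big]+3(n-1)\big[nt_1t_2+t_3(t_1+t_2)\big]-2(n+1)(n+2)\frac{t_1t_2t_3(t_1+t_2+t_3)}U.$$

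The integrals factorize on using

$$U^{-\nu}=\frac{(t_1t_2t_3)^{-\nu}}{\Gamma(\nu)}\int_0^\infty ds\,s^{\nu-1}e^{-s\sum_i1/t_i}.$$

The monomials $t_1^2$, $t_1t_2$ and $t_1^2t_2t_3/U$ have leading poles $1/(12\epsilon^2)$, $1/(12\epsilon)$ and $1/(48\epsilon)$, respectively. Hence

$$\Gamma_b=-\frac{xb^2}{48\epsilon}\Big(-\frac43+1-\frac32\Big)=\frac{11xb^2}{288\epsilon}.$$

The subgraphs of Eq. (16) have the poles $\int_q{\cal N}/vw^2=-u/2\epsilon$ and $\int_p{\cal N}/uv=-w^2/6\epsilon$. By gauge covariance, their counterterm graphs are

$$\frac x{2\epsilon}{\rm Tr}_T(1-e^{-\Delta})+\frac x{12\epsilon}{\rm Tr}\big[\Delta(\Delta-b)C\big].$$

The first trace is $-b^2/12$, by Eq. (9). For the second, use

$$\Delta(\Delta-b)C=1-\frac{\Delta e^{-(\Delta-b)}-(\Delta-b)e^{-\Delta}}b$$

and the scalar heat trace $t^{1-n}b/(e^{tb}-1)$. The result is $-b^2/6$.

The total pole is $(11-12-4)xb^2/288\epsilon$, so $A_0=5/36$. Equation (7) requires $\sum_iA_i=17/12$. Thus

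$$A_0=\tfrac5{36},\qquad A_1=\tfrac38.\tag{18}$$

### C. The coefficient $B_2$

We evaluate Eq. (13) at order $x^2$, with the cutoff $\theta(u-1)$ on the $\chi$ lines. This cutoff equals its own square, so rescalings of $\chi$ cancel between vertices and propagators.

*Propagator correction.* Let $\sigma={\rm Im}(\bar p\cdot q)$, whose square averages to $\gamma/[2(n-1)]$. The cubic vertex of Eq. (12) is $(i\sigma/x)(u+v+w)f^{abc}$. The quartic term, contracted in pairs, is

$$x\int\frac1{u^2v^2}\Big[\frac{u^2+v^2}{12}-\frac{(u-v)^2}{16}+\frac{\sigma^2}4\Big].$$

The determinant contributes $\frac12{\rm Tr}(P\xi\Pi\xi)$, with ${\rm tr}(P_p\Pi_q)=(n-2)\gamma/uv$. These three terms correct $\langle\xi^2\rangle$ by

$$x^2\Big[\frac{J_2+4J_3+2J_4}{4(n-1)}-\frac{I_0}{12}-(n-2)J_4\Big]=x^2\Big(\frac1{8\epsilon^2}+\frac2{9\epsilon}\Big).\tag{19}$$

This correction enters Eq. (13) with the factor $\frac12-\varpi$.

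*Terms cubic in $\xi$.* Those with two fields at one point vanish by the antisymmetry of $f^{abc}$. The term $\xi\Pi\xi\Pi\xi$ vanishes because it is odd in $\sigma$.

*Terms quartic in $\xi$.* The pairings $(12)(34)$, $(14)(23)$ and $(13)(24)$ have color weights $1$, $1$ and $\frac12$. The term $\xi^4/24$ therefore gives $5x^2/48\epsilon^2$.

Any trace containing $\Pi$ is $O(\epsilon)$, so only the double pole of its integral matters. This arises equally from the regions $u\gg v$ and $v\gg u$. In either region, a product of projectors averages to $\varpi$ if they all follow the same loop momentum, and to $O(\epsilon^2)$ otherwise. In units of $\varpi x^2/\epsilon^2$, the contributions before color weighting are:

| pairing | one $\Pi$ | two $\Pi$ | three $\Pi$ |
|---|---|---|---|
| $(12)(34)$ | $-\frac13$ | $0$ | $0$ |
| $(14)(23)$ | $-\frac7{12}$ | $1$ | $-\frac12$ |
| $(13)(24)$ | $-\frac7{12}$ | $\frac12$ | $0$ |

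The weighted sum is $-\frac{11}{24}$, which gives $11x^2/48\epsilon$.

Adding these results, with the bare coupling $x_0=x-x^2/6\epsilon$ in the one-loop term, gives

$$\frac{y_{\rm eff}}{y_0}=1+\frac{(1+\epsilon)x}{2\epsilon}+x^2\Big(\frac1{12\epsilon^2}+\frac{23}{72\epsilon}\Big).$$

Finiteness of $y_{\rm eff}$ requires

$$\ln\frac{y_0}y=-\frac x{2\epsilon}+x^2\Big(\frac1{24\epsilon^2}-\frac5{72\epsilon}\Big).$$

The double pole is the one demanded by the one-loop renormalization group. The simple pole gives

$$B_2=\tfrac5{18}.\tag{20}$$

### D. The remaining coefficients and a check

Under $O(d)$, with $d=2n$, the operator $(\omega\cdot F)^2$ splits into $2F^2/(d-1)$, a Weyl tensor contracted with $FF$, and a total derivative. To first order in $\kappa$, it follows that $\kappa$ renormalizes multiplicatively. It also follows that $1/g_0^2=1/y_0+\kappa_0/(d-1)$ renormalizes as in the Lorentz-invariant theory.

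Equations (11) and (14) give $\dot\kappa=\kappa(3g^2+\eta g^4)$, with $\eta$ still to be found. Hence $\kappa_0=\mu^{-2\epsilon}\kappa(1+3g^2/2\epsilon+\dots)$. Taking the finite part of $1/g_0^2$,

$$\frac1x=\frac1{g^2}+\frac\kappa3(2-g^2),\qquad\frac1y=\frac1{g^2}-\frac\kappa3(1+g^2).\tag{21}$$

Differentiate these relations and compare with Eqs. (11) and (14). The terms of order $\kappa g^4$ and $\kappa^0$ give

$$A_1+2A_2+3A_3=\tfrac23\eta+\tfrac59,\qquad B_1+2B_2=\tfrac13\eta+\tfrac{31}{36},\qquad B_0+B_1+B_2=\tfrac{17}{12}.$$

The solution is

$$\eta=\tfrac{125}{48},\qquad B_1=\tfrac{169}{144},\qquad B_0=-\tfrac5{144}.\tag{22}$$

Since $k=\kappa g^2/3$ and $g^2=4\alpha$ in these units, $\dot k/k=\frac{14}3\alpha+19\alpha^2$. The first term is the result of [2].

The second term can be checked independently. The Weyl-type operator $FF$ contains the second moment of the distribution of linearly polarized gluons. The pure-glue part of its two-loop kernel [10], for evolution in $\ln\mu^2$, is $(2\alpha)^2$ times

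$$\Big[\frac{67}{18}-\frac{\pi^2}6+\frac12\ln^2z-2\ln z\ln(1-z)\Big]\frac{2z}{(1-z)_+}+\frac{1-z^3}{6z}-\frac{2zS_2(z)}{1+z}+\Big(\frac83+3\zeta_3\Big)\delta(1-z).$$

Here $S_2(z)=\int_{z/(1+z)}^{1/(1+z)}(ds/s)\ln[(1-s)/s]$. Integrating against $z\,dz$, the transcendental terms cancel and leave

$$-\tfrac{67}6-\tfrac94+12+\tfrac18-\tfrac{15}4+\tfrac83=-\tfrac{19}8.$$

A coupling runs oppositely to its operator, so this predicts $19\alpha^2$, in agreement with Eq. (22). The comparison tests the combination $-A_0+A_2+2A_3$, which involves every graph evaluated in Secs. IV A and IV B.

## V. CPT-ODD RESULTS

The CPT-odd term needs no further diagrams. The standard argument for the nonrenormalization of Chern-Simons couplings [14] applies at finite $k_F$, as we now recall.

Expanded about a background, the last term of Eq. (4) gives the vertices $aDa$ and $aaa$. Both are background covariant. Every counterterm is therefore the integral of a gauge-invariant local density. A counterterm containing $k_{AF}$ would need such a density of dimension at most three, and for a simple group there is none apart from a constant.

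Thus $k_{AF}/g^2$ is not renormalized, and $k_{AF}$ does not affect the other couplings:

$$\dot k_{AF}=(\dot\alpha/\alpha)\,k_{AF}.\tag{23}$$

Together with Eq. (2), this gives the two-loop running of $k_{AF}$ through third order in $k_F$.

## VI. BETA FUNCTIONS

From now on $x$ and $y$ are normalized like $\alpha$. The minimally subtracted flow of the axial family, exact in $x/y$, is

$$\dot x=-\tfrac43x^2-4xy-2y^2-\tfrac19\big(20x^3+54x^2y+114xy^2+16y^3\big),$$

$$\dot y=-4xy-\tfrac{10}3y^2-\tfrac19\big(40x^2y+169xy^2-5y^3\big).\tag{24}$$

Equation (21) contains a finite mixing of $\kappa$ into the gauge coupling. It is removed by the redefinition

$$(x,y)\to\big[1+\tfrac43(x-y)\big](x,y).$$

This changes the two-loop terms of both equations by $\frac43(x-y)(\frac83xy+2y^2)$. They become

$$\dot x^{(2)}=-\tfrac19\big(20x^3+22x^2y+122xy^2+40y^3\big),\qquad\dot y^{(2)}=-\tfrac19\big(8x^2y+177xy^2+19y^3\big).\tag{25}$$

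Our scheme is the covariant scheme that reduces to this one on the axial family.

**General $k_F$.** Such a scheme exists to the order of Eqs. (1) and (2). Any covariant mass-independent scheme differs from Eq. (25) by a finite one-loop redefinition. By Eq. (21), that redefinition shifts $\alpha$ by no term linear in $k$. Its other Taylor coefficients are matched one for one by

$$\delta\alpha=\alpha^2(c_0+c_2\tau_2+c_3\tau_3),\qquad\delta K=\alpha\big[d_1K+d_2(K^2-\tfrac13{\rm tr}K^2)\big].$$

Now set $x=\alpha/(1+2k)$ and $y=\alpha/(1-k)$. Expanding gives

$$\frac d{d\ln\mu}\frac1\alpha=\tfrac{22}3+30k^2-12k^3+\alpha\big(\tfrac{68}3+\tfrac{394}3k^2-\tfrac{64}3k^3\big)+O(k^4),$$

$$\dot k=\alpha\big(\tfrac{14}3k+6k^2\big)+\alpha^2\big(19k+\tfrac{109}3k^2\big)+O(k^3).$$

On the axial family, $\tau_2=6k^2$, $\tau_3=6k^3$ and $K^2-\frac13{\rm tr}K^2=kK$. Equations (1) and (2) follow, and parity gives the equation for $\bar K$.

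For a real Lorentzian $k_F$ of Petrov type III or N, both matrices are nilpotent and all the traces vanish. The remainders in Eqs. (1) and (2) are then identically zero.

Reference [8] assigns the contraction $k_{F\,\mu\rho\sigma\tau}k_{F\,\nu}{}^{\rho\sigma\tau}$ to a separate Ricci-like coupling. In four dimensions this contraction is a pure trace, and here it is part of $g$. The one-loop coefficient of $\tau_2$ is therefore not directly comparable with the one given there.

**Self-dual $k_F$ of any size.** For $\bar K=0$, use the Chalmers-Siegel form [15] of the action,

$$\int\big(iB\cdot F^++\tfrac12B\cdot hB\big),$$

with a matrix $h$, in Landau gauge. The vertices and BRST transformations are independent of $h$, and the propagators are at most linear in $h$. Momentum subtraction is therefore polynomial in $h$, and so is any breaking of the Slavnov-Taylor identity.

The breaking is removed order by order in antifield number, by inverting the $h$-independent gauge part of the BRST differential. For a simple group, the only obstruction at dimension four is the Adler-Bardeen anomaly [16]. It is absent for adjoint fields. The invariant counterterms $BB$, $BF^+$ and $F^+F^+$ are absorbed by polynomial redefinitions of $B$ and $h$.

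Rescaling $B$ shows that $h$ counts loops. There is thus a covariant scheme in which the $L$-loop term of $\dot h$ is a homogeneous polynomial of degree $L+1$.

On the axial family, that scheme differs from ours by a one-loop redefinition $(\delta x,\delta y)$ of degree two. Given the Feynman rules, this redefinition is polynomial in $x$ and a Laurent polynomial in $y$. It changes the two-loop flow by its Lie bracket with the one-loop flow.

Suppose its most singular terms were of order $y^{-m}$, with $m\ge1$. The bracket multiplies the leading term of $\delta y$ by $(8m+4)x/3$, up to a sign. If that term vanishes, it multiplies the leading term of $\delta x$ by $8mx/3$. Both two-loop flows are polynomial, so neither singular term can occur.

The redefinition is therefore a quadratic polynomial. Because it respects covariance to first order about $x=y$, its six coefficients obey two conditions. It is then the restriction of a covariant quadratic, that is, a combination of $h^2$, $e_1h$, $e_1^2$ and $e_2$. Hence $\dot h$ is polynomial at two loops in our scheme as well.

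By the Cayley-Hamilton theorem, a covariant cubic is a combination of

$$e_1h^2,\quad e_1^2h,\quad e_2h,\quad e_1^3,\quad e_1e_2,\quad e_3.$$

These six structures remain independent at $h={\rm diag}(x,y,y)$. Matching them to Eq. (25), and the quadratic structures to the one-loop terms of Eq. (24), gives Eq. (3).

**Solutions.** At first order in $k_F$, Eqs. (1) and (2) correct the power law of [2] to

$$k_F\propto\alpha^{-7/11}\Big(1-\tfrac{151}{242}\alpha+\dots\Big).$$

At finite anisotropy, consider the Euclidean axial family with $x>y>0$. At weak coupling,

$$\frac{d\ln(x/y)}{d\ln\mu}=\frac{2(4x+3y)(x-y)}{3x}>0.$$

The ultraviolet flow approaches the invariant line $y=0$, on which

$$\dot x=-\tfrac43x^2-\tfrac{20}9x^3.$$

This is an asymptotically free regime with order-one breaking of rotation symmetry. No redefinition that preserves the line, and the normalization of $x$, can change these two coefficients. The ratio of the second coefficient to the square of the first is $5/4$ in magnitude, compared with $51/121$ in Lorentz-invariant Yang-Mills theory.

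## VII. SUMMARY

Equations (1), (2) and (23) give the two-loop running of all the couplings considered in [2], including their leading nonlinear dependence on $k_F$. Equation (3) gives the two-loop flow to all orders in the five self-dual components. The renormalization of $k_F$ ceases to be multiplicative at second order, but the trace-free sector remains closed.

The calculation is checked by its double poles and by the independent value of the linear two-loop term. Terms that couple the two chiralities have not been computed. They begin with $K\,{\rm tr}\bar K^2$ in $\dot K$ and ${\rm tr}K^2\,{\rm tr}\bar K^2$ in $\dot\alpha$. Quarks have not been included.
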